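\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Kato}{\mathrm{k}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\diam}{diam}
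\DeclareMathOperator{\lip}{lip}
\newcommand{\Ricm}{\Ric_{-}}

\title[A short proof of the structure theorem for Kato limits]{A short proof of the structure theorem for limits of manifolds with a Kato bound on the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Carron, Mondello and Tewodrose on Gromov-Hausdorff limits of closed manifolds with a uniform Kato bound on the Ricci curvature. The new part concerns volume convergence. We show that the density of the limit measure on a Euclidean tangent cone is an integer, by means of distance functions, the Laplacian comparison, the area formula and the Calder\'on-Zygmund inequality. This replaces harmonic splitting maps, Hessian estimates, heat kernel bounds and degree theory.
\end{abstract}

\maketitle

\section*{Introduction}

G.~Carron, I.~Mondello and D.~Tewodrose proved in \cite{CMT1} that the basic structure theory of Ricci limit spaces remains valid when the lower bound on the Ricci curvature is relaxed to a Kato bound. The purpose of this paper is to give a short and complete proof of their main results.\\

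\textbf{Ricci limit spaces.} For a non-collapsing sequence of $n$-manifolds with Ricci curvature bounded from below, J.~Cheeger and T.~Colding showed that the tangent cones of the limit are metric cones, that the singular set is stratified, and that the Riemannian volumes converge to the Hausdorff measure $\cH^n$ \cite{Col97,ChCo97}. The first two facts are now quick consequences of the Bishop-Gromov inequality and of rigidity theorems for $\RCD(0,n)$ spaces. The third one requires a further argument. One must exclude that manifolds converge to $\R^n$ while their volumes converge to $c$ times the Lebesgue measure, with $c<1$. The classical way is to build harmonic almost coordinates, to bound their Hessians, and to prove that their image is large. Versions of volume convergence for $\RCD$ spaces are due to G.~De Philippis and N.~Gigli \cite{DPG18} and, beyond the non-collapsed class, to S.~Honda and R.~Zhang \cite[Theorem 2.37]{HZ}.\\

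\textbf{Kato type bound.} Let $(M^n,g)$ be a closed Riemannian manifold with volume measure $\nu_g$ and heat kernel $H$. Write $\Ricm$ for the negative part of the lowest eigenvalue of its Ricci tensor, and set
\[
\Kato_t(M,g)=\sup_{x\in M}\int_0^t\int_M H(s,x,y)\Ricm(y)\di\nu_g(y)\di s .
\]
We consider sequences of closed manifolds $(M_\alpha^n,g_\alpha)$ such that
\begin{equation}\label{K}
\Kato_t(M_\alpha,g_\alpha)\le f(t)\qquad\text{for all }\alpha\text{ and all }t\in(0,1],
\end{equation}
where $f\colon(0,1]\to\R_+$ is non-decreasing and tends to $0$ at $0$.

The analysis of \cite{CMT1} starts from a Li-Yau inequality. It goes through Mosco convergence of the energies and a family of monotone quantities built from the heat kernel. Volume convergence is then obtained from good cut-off functions, gradient and Hessian estimates for harmonic splitting maps, and a degree argument. The same authors later found that a conformal change of metric and measure turns a Kato bound into a lower bound on a Bakry-\'Emery tensor, and they deduced that the volume ratio is almost monotone \cite{CMT3}. This is the work closest to ours, and we use both ideas. In \cite{CMT3} the structure theorem itself is carried over from \cite{CMT1}, by way of good cut-off functions.\\

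\textbf{Main results.} The first statement concerns the non-collapsed case.

\begin{thmA}\label{thm:A}
Let $(X,\dist,o)$ be the pointed Gromov-Hausdorff limit of closed manifolds $(M^n_\alpha,g_\alpha,o_\alpha)$ which satisfy \eqref{K}, with
\begin{equation}\label{Dini}
\int_0^1 f(t)\frac{\di t}{t}<\infty ,
\end{equation}
and $\nu_{g_\alpha}(B_1(o_\alpha))\ge v>0$. Then:
\begin{enumerate}
\item[\emph{(i)}] \textbf{Volume convergence.} If $x_\alpha\in M_\alpha$ converges to $x\in X$ and $r>0$, then $\nu_{g_\alpha}(B_r(x_\alpha))\to\cH^n(B_r(x))$.
\item[\emph{(ii)}] \textbf{Tangent cones.} Every tangent cone of $X$ is an $\RCD(0,n)$ metric cone.
\item[\emph{(iii)}] \textbf{Regularity.} At $\cH^n$-almost every point, the only tangent cone of $X$ is the Euclidean space $\R^n$.
\item[\emph{(iv)}] \textbf{Stratification.} The set $\cS^k$ of points at which no tangent cone splits off $\R^{k+1}$ isometrically has Hausdorff dimension at most $k$.
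\end{enumerate}
\end{thmA}

In \cite{CMT1} it is assumed that $\int_0^1\sqrt{f(t)}\,t^{-1}\di t<\infty$. This implies \eqref{Dini}, which is the condition used in \cite{CMT3}. The second statement of \cite{CMT1} allows collapsing.

\begin{thmA}\label{thm:B}
Let $(X,\dist,\mu,o)$ be the pointed measured Gromov-Hausdorff limit of closed manifolds $(M^n_\alpha,g_\alpha,o_\alpha)$ which satisfy \eqref{K}, endowed with the measures $\mu_\alpha=\nu_{g_\alpha}/\nu_{g_\alpha}(B_1(o_\alpha))$. Then:
\begin{enumerate}
\item[\emph{(i)}] the Cheeger energy of $(X,\dist,\mu)$ is quadratic;
\item[\emph{(ii)}] every measured tangent cone of $X$ is an $\RCD(0,n)$ space;
\item[\emph{(iii)}] if $X$ is compact, then for every $j$ the $j$-th eigenvalue of the Laplacian of $M_\alpha$ converges to that of $X$.
\end{enumerate}
\end{thmA}

\textbf{Outline of proofs.} The conformal change of \cite{CMT3}, which we reprove, leads quickly to Theorem \ref{thm:B}, to Theorem \ref{thm:A}(ii), and to the existence of a volume density $\vartheta\colon X\to(0,1]$. The stratification follows from F.~Almgren's covering argument, in the form given by L.~Simon \cite[Section 3.4]{Simon}; see also \cite{White}.

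The main point is to prove that $\vartheta(x)=1$ when $\R^n$ is a tangent cone at $x$. We show that \emph{$\vartheta(x)$ is an integer}. Map the approximating manifolds to $\R^n$ by $n$ distance functions, and let $\cN_\alpha(y)$ be the number of preimages of $y$. By the area formula, $\cN_\alpha$ tends weakly to the constant $\vartheta(x)$. By the Laplacian comparison, the gradient of $\cN_\alpha$ is a bounded measure plus the divergence of a small one. This forces convergence in measure, and a limit in measure of integer-valued functions is integer-valued.

The last step is W.~Allard's strong constancy lemma, which he devised to prove an integrality theorem for varifolds \cite{Allard}. We include a proof by singular integrals, along the lines of \cite{DPR,DDG}. The distance functions are chosen as in \cite{MN}. In \cite{KM,GP}, the main theorem of \cite{DPR} is applied in such charts to show that the measure of an $\RCD$ space is absolutely continuous with respect to Hausdorff measure. To our knowledge, the use of the multiplicity $\cN_\alpha$ and of Allard's lemma to prove volume convergence is new, even under a lower Ricci bound.

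The general facts on $\RCD$ spaces that we take for granted are listed in Section \ref{sec:prel}. We assume no result about Kato bounds, no volume convergence theorem and no rectifiability theorem.\\

\textbf{Outline of the paper.} Section \ref{sec:kato} contains the conformal change and Section \ref{sec:cd} the proof of Theorem \ref{thm:B}. Parts (ii) and (iv) of Theorem \ref{thm:A} are proved in Sections \ref{sec:cones} and \ref{sec:strat}. Section \ref{sec:vol} contains the integrality theorem and the proofs of (i) and (iii).

\tableofcontents

\section{Preliminaries}\label{sec:prel}

Manifolds are connected and of dimension $n\ge2$; for $n=1$ they are circles and both theorems are immediate. The Laplacian $\Delta$ is non-negative. Metric measure spaces are proper and geodesic, and carry a Radon measure of full support. We write $\bB_r$ for the ball of radius $r$ about $0$ in $\R^n$, $\cL^n$ for the Lebesgue measure, and $\omega_n=\cL^n(\bB_1)$. The measure $\cH^n$ is defined from coverings by arbitrary sets $A$, with weights $\omega_n(\diam A/2)^n$. Replacing $f(t)$ by $f(t)+t$, we assume that $f>0$.

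\subsection{Notions of convergence}
Pointed Gromov-Hausdorff convergence of $(X_\alpha,\dist_\alpha,o_\alpha)$ to $(X,\dist,o)$ is realized by Borel $\delta_\alpha$-isometries $\Phi_\alpha\colon B_{R_\alpha}(o_\alpha)\to B_{R_\alpha}(o)$ with $\Phi_\alpha(o_\alpha)=o$, $\delta_\alpha\to0$ and $R_\alpha\to\infty$. We write $x_\alpha\to x$ if $\Phi_\alpha(x_\alpha)\to x$. The convergence is measured (pmGH) if moreover $(\Phi_\alpha)_\#\mu_\alpha$ converges weakly to $\mu$.

A sequence is \emph{uniformly locally doubling} if for every $R$ there is $C_R$ such that $\mu_\alpha(B_{2r}(x))\le C_R\,\mu_\alpha(B_r(x))$ for all $\alpha$, all $x$ and all $r\le R$. If in addition $\mu_\alpha(B_1(o_\alpha))$ stays between two positive constants, then a subsequence converges in the pmGH sense, by Gromov's theorem. When the metric spaces already converge, the maps $\Phi_\alpha$ can be kept. The limit is locally doubling and geodesic, so its spheres are porous and hence negligible. Therefore
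\begin{equation}\label{balls}
\mu_\alpha(B_r(x_\alpha))\to\mu(B_r(x))\qquad\text{whenever }x_\alpha\to x\text{ and }r>0 .
\end{equation}

A tangent cone of $X$ at $x$ is a pointed limit of $(X,r_j^{-1}\dist,x)$ with $r_j\to0$. It is a measured tangent cone when it is endowed with a limit of constant multiples $c_j\mu$.

\subsection{Weighted manifolds and $\RCD$ spaces}
Let $(M^n,g)$ be closed, let $\mm=e^{-W}\nu_g$ with $W$ smooth, and let $N>n$. The Bakry-\'Emery tensor
\[
\Ric_N=\Ric+\nabla dW-\frac{dW\otimes dW}{N-n}
\]
is non-decreasing in $N$. If $\Ric_{2n}\ge-g$, the Laplacian comparison theorem \cite{Qian,WW} states that for any $p\in M$ the function $b=\dist(p,\cdot)$ satisfies
\begin{equation}\label{Lap}
\int_M\langle d\psi,db\rangle\di\mm\ge-C(n)\int_M\psi\di\mm
\end{equation}
for all Lipschitz functions $\psi\ge0$ that vanish on $B_1(p)$.

The Cheeger energy $\Ch$ of a space $(X,\dist,\mu)$ is the lower semicontinuous envelope in $L^2(\mu)$ of $u\mapsto\int(\lip u)^2\di\mu$, where $u$ is Lipschitz and $\lip u$ is its local Lipschitz constant. When $X$ is compact and $\Ch$ is quadratic, the eigenvalues $\lambda_j(X)$ are the min-max values of $\Ch(u)/\|u\|^2_{L^2}$, with $\inf\emptyset=+\infty$. An $\RCD(K,N)$ space is a $\mathrm{CD}(K,N)$ space whose Cheeger energy is quadratic. We use the following facts, in which $N<\infty$.

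\begin{enumerate}
\item[(R1)] A closed weighted manifold with $\Ric_N\ge Kg$ is $\RCD(K,N)$. A pmGH limit of $\RCD(K_\alpha,N_\alpha)$ spaces with $(K_\alpha,N_\alpha)\to(K,N)$ is $\RCD(K,N)$ \cite{Sturm,LV,GMS}.
\item[(R2)] In an $\RCD(-\kappa,N)$ space with $\kappa\ge0$, the Bishop-Gromov inequality \cite{Sturm} gives $\mu(B_R(x))\le e^{\kappa R^2}(R/r)^N\mu(B_r(x))$ for $0<r\le R$.
\item[(R3)] If $r^{-n}\mu(B_r(x))$ does not depend on $r>0$ in an $\RCD(0,n)$ space, then this space is a metric cone with vertex $x$ \cite[Theorem 1.1]{DPG16}.
\item[(R4)] An $\RCD(0,n)$ space is isomorphic to a product $(\R^q\times Z,\cL^q\otimes\mu_Z)$, where $0\le q\le n$, the space $Z$ contains no line, and $Z$ is a point if $q=n$. This is the splitting theorem \cite{Gigli}, applied repeatedly.
\item[(R5)] Compact $\RCD(K,N)$ spaces have discrete spectrum, and each $\lambda_j$ is continuous along pmGH convergent sequences of such spaces with bounded diameters \cite[Theorem 7.8]{GMS}.
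\end{enumerate}
The last fact serves only for Theorem \ref{thm:B}(iii).

\subsection{Two facts from real analysis}
Set $\Gamma_i(y)=y_i/(n\omega_n|y|^n)$ on $\R^n$. Then $\Gamma_i\in L^1_{loc}$ and $\sum_i\partial_i\Gamma_i=\delta_0$. The Calder\'on-Zygmund inequality \cite[Chapter II]{Stein} states that
\begin{equation}\label{CZ}
\cL^n\big(\{|\partial_j\Gamma_i*\zeta|>\lambda\}\big)\le \frac{C(n)}{\lambda}\|\zeta\|_{L^1}\qquad\text{for }\zeta\in C_c^\infty(\R^n),\ \lambda>0 .
\end{equation}

Next, let $\mu$ be a Radon measure on a proper metric space, and let $D$ be a Borel set such that $\mu(B_r(x))/(\omega_nr^n)\to1$ as $r\to0$ for all $x\in D$. The density theorem \cite[2.10.19(3)]{Federer} gives
\begin{equation}\label{dens}
\cH^n(D)\le\cH^n_{\mathrm{sph}}(D)\le\mu(D),
\end{equation}
where $\cH^n_{\mathrm{sph}}$ is the spherical Hausdorff measure.

\section{Kato limits}\label{sec:kato}

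The Kato bound enters the paper only through the next proposition. Up to the constants, it is the case of closed manifolds in \cite[Theorem A]{CMT3}, which builds on the transformation rule of \cite{HS}. We follow the same idea, and work directly with the resolvent.

\begin{prop}\label{prop:change}
Let $(M^n,g)$ be closed, let $t>0$ and $0<\eps\le1/(2n)$, and assume that $\Kato_t(M,g)\le\eps/4$. Then there is a smooth function $h\colon M\to[0,\eps]$ such that the metric $\bar g=e^{2h}g$ and the measure $\mm=e^{2h}\nu_g$ satisfy
\[
\Ric_N\ge-\frac{\eps}{t}\,\bar g,\qquad\text{where }N=n+2n^2\eps\le2n .
\]
\end{prop}

\begin{proof}
Let $\cG=(\Delta+1/t)^{-1}=\int_0^\infty e^{-s/t}e^{-s\Delta}\di s$. We cut the integral into intervals of length $t$. Since $e^{-s\Delta}$ is a contraction on $L^\infty$, we get
\[
\cG(\Ricm)\le\sum_{j\ge0}e^{-j}\,\Kato_t(M,g)<\frac\eps2 .
\]
Hence there is a smooth $V\ge\Ricm$ with $\cG V\le\eps/2$. The operator $\psi\mapsto\eps^{-1}\cG(V\psi)$ on $C(M)$ preserves positivity and has norm at most $1/2$. Its Neumann series gives a solution of $\varphi=1+\eps^{-1}\cG(V\varphi)$ with $1\le\varphi\le2$. Then $\Delta\varphi=\eps^{-1}V\varphi-(\varphi-1)/t$, so $\varphi$ is smooth. The function $h=\eps\log\varphi$ takes values in $[0,\eps]$, and
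\begin{equation}\label{Deltah}
\Delta h=\eps\frac{\Delta\varphi}{\varphi}+\frac{|dh|^2}{\eps}\ge\Ricm-\frac\eps t+\frac{|dh|^2}{\eps}\,.
\end{equation}

We have $\mm=e^{-W}\nu_{\bar g}$ with $W=(n-2)h$. The formulas for a conformal change are
\begin{align*}
\Ric_{\bar g}&=\Ric_g-(n-2)(\nabla dh-dh\otimes dh)+\big(\Delta h-(n-2)|dh|^2\big)g,\\
\bar\nabla dh&=\nabla dh-2\,dh\otimes dh+|dh|^2g,
\end{align*}
where the right-hand sides refer to $g$. Thus the Bakry-\'Emery tensor of $(M,\bar g,\mm)$ is
\[
\Ric_N=\Ric_g+(\Delta h)g-\Big(n-2+\frac{(n-2)^2}{2n^2\eps}\Big)dh\otimes dh .
\]
The last bracket is at most $1/\eps$. By \eqref{Deltah}, $\Ric_N\ge-(\eps/t)g\ge-(\eps/t)\bar g$.
\end{proof}

In this situation $\dist_g\le\dist_{\bar g}\le e^\eps\dist_g$ and $\nu_g\le\mm\le e^{2\eps}\nu_g$. Applying (R2) to the $\bar g$-balls of radii $r$ and $e^\eps R$, we obtain
\begin{equation}\label{BG}
\frac{\nu_g(B_R(x))}{\nu_g(B_r(x))}\le e^{2\eps(1+R^2/t)}\Big(\frac{e^\eps R}{r}\Big)^{n+2n^2\eps}\qquad\text{for }0<r\le R .
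\end{equation}
In particular, a sequence that satisfies \eqref{K} is uniformly locally doubling.

\begin{rem}\label{rem:blowup}
Let $X$ be a pmGH limit of manifolds that satisfy \eqref{K}, with measures $\mu_\alpha$, and let $Y$ be the limit of $(X,r_j^{-1}\dist,c_j\mu,x)$ with $r_j\to0$. By a diagonal argument, $Y$ is also a pmGH limit of rescaled manifolds $(M_{\alpha_j},r_j^{-2}g_{\alpha_j},c_j\mu_{\alpha_j},x_j)$. By the scaling of the heat kernel,
\[
\Kato_1(M_{\alpha_j},r_j^{-2}g_{\alpha_j})=\Kato_{r_j^2}(M_{\alpha_j},g_{\alpha_j})\le f(r_j^2)\to0 .
\]
If $\mu_\alpha=\nu_{g_\alpha}$ and $c_j=r_j^{-n}$, then $c_j\mu_{\alpha_j}$ is the Riemannian volume of the rescaled metric.
\end{rem}

\section{Curvature-dimension condition for Kato limits}\label{sec:cd}

In this section we deduce Theorem \ref{thm:B} from Proposition \ref{prop:change}. The auxiliary space $\bar X$ below is the one of \cite[Corollary B]{CMT3}.

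\begin{proof}[Proof of Theorem \ref{thm:B}]
\textbf{Step 1.} By Remark \ref{rem:blowup}, a measured tangent cone is a limit of manifolds with $\Kato_1\to0$. Apply Proposition \ref{prop:change} to them with $t=1$ and $\eps_j\to0$. Distances and measures change by factors that tend uniformly to $1$, so the limit is unchanged. The new spaces are $\RCD(-\eps_j,n+2n^2\eps_j)$, and (R1) gives (ii).

\textbf{Step 2.} Fix $\eps\in(0,1/(2n)]$, choose $t$ with $f(t)\le\eps/4$, and apply Proposition \ref{prop:change} to each $M_\alpha$. By the Arzel\`a-Ascoli theorem and weak compactness, any subsequence has a further subsequence along which the distances $\dist_{\bar g_\alpha}$ and the measures $e^{2h_\alpha}\mu_\alpha$ converge to a distance $\bar\dist$ and a measure $\bar\mu$ on $X$. They satisfy
\[
\dist\le\bar\dist\le e^\eps\dist,\qquad\mu\le\bar\mu\le e^{2\eps}\mu .
\]
The space $\bar X=(X,\bar\dist,\bar\mu)$ is $\RCD(-\eps/t,2n)$ by (R1). Its Cheeger energy is therefore quadratic, and it lies between $e^{-2\eps}\Ch$ and $e^{2\eps}\Ch$ by definition. Letting $\eps\to0$ in the parallelogram identity proves (i).

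\textbf{Step 3.} If $X$ is compact, the diameters of the $M_\alpha$ are bounded. By (R5), the eigenvalues of the weighted manifolds of Step 2 converge to those of $\bar X$. The change of distance and measure alters Rayleigh quotients by a factor between $e^{-4\eps}$ and $e^{4\eps}$, both on $M_\alpha$ and on $X$. Hence $X$ has discrete spectrum, and every limit point of $\lambda_j(M_\alpha)$ lies between $e^{-8\eps}\lambda_j(X)$ and $e^{8\eps}\lambda_j(X)$. As $\eps$ is arbitrary, (iii) follows.
\end{proof}

\section{Tangent cones are metric cones}\label{sec:cones}

From now on, $X$ and $(M_\alpha,g_\alpha,o_\alpha)$ are as in Theorem \ref{thm:A}. In any metric measure space, we let $\cV(x,r)$ be the measure of $B_r(x)$ divided by $\omega_nr^n$. Fix $r_0\in(0,1]$ with $f(r_0^2)\le1/(8n)$. We begin with a form of the almost monotonicity found in \cite[Section 4.1]{CMT3}.

\begin{prop}\label{prop:mono}
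There is a function $\Psi\colon(0,r_0]\to\R_+$, which depends only on $n$ and $f$, is non-decreasing and tends to $0$ at $0$, such that on every $M_\alpha$
\begin{equation}\label{mono}
\cV(x,R)\le e^{\Psi(R)}\min\{1,\cV(x,r)\}\qquad\text{for }0<r\le R\le r_0 .
\end{equation}
\end{prop}

\begin{proof}
If $R/2\le r\le R$, then \eqref{BG} with $t=R^2$ and $\eps=4f(R^2)$ gives $\cV(x,R)\le e^{C(n)f(R^2)}\cV(x,r)$. By iteration, $\cV(x,R)\le e^{\Psi(R)}\cV(x,r)$ for all $r\le R$, where
\[
\Psi(R):=C(n)\sum_{j\ge0}f(4^{-j}R^2)\le C(n)\Big(f(R^2)+\int_0^{R^2}f(t)\frac{\di t}{t}\Big).
\]
It remains to note that $\cV(x,r)\to1$ as $r\to0$ on a smooth manifold.
\end{proof}

By \eqref{mono} and doubling, $\nu_{g_\alpha}(B_1(o_\alpha))$ is bounded from above. So any subsequence has a further subsequence along which $\nu_{g_\alpha}$ converges to a measure $\mu$ of full support on $X$. We fix such a limit $\mu$ for the rest of the paper.

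By \eqref{balls}, inequality \eqref{mono} holds on $(X,\dist,\mu)$. Letting $r\to0$ and then $R\to0$ gives $\limsup_{R\to0}\cV(x,R)\le\liminf_{r\to0}\cV(x,r)$. Thus the density $\vartheta(x)=\lim_{r\to0}\cV(x,r)$ exists at every $x\in X$, and
\begin{equation}\label{theta}
0<e^{-\Psi(R)}\cV(x,R)\le\vartheta(x)\le1\qquad\text{for }R\le r_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
Let $(Y,\dist_Y,y)$ be the limit of $(X,r_j^{-1}\dist,x)$. Along a subsequence, $r_j^{-n}\mu$ converges to a measure $\mu_Y$. From now on, tangent cones are always endowed with such a measure. By \eqref{balls},
\begin{equation}\label{cone}
\mu_Y(B_s(y))=\vartheta(x)\,\omega_ns^n\qquad\text{for all }s>0 .
\end{equation}
The space $Y$ is $\RCD(0,n)$ by Theorem \ref{thm:B}(ii), so (R3) shows that it is a metric cone with vertex $y$.
\end{proof}

\section{Stratification}\label{sec:strat}

Given a tangent cone $(Y,y)$, we write $Y=\R^q\times Z$ as in (R4), with $y=(0,z)$. The projection of a line of $Y$ to $Z$ is a line or a point. Hence \emph{every line of $Y$ lies in a slice $\R^q\times\{z'\}$}. The dimension estimate rests on the following observation.

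\begin{lemma}\label{lem:spine}
Let $(Y,y)$ be the tangent cone at $x$ along $r_j\to0$. Let $x_j\in(X,r_j^{-1}\dist)$ converge to $y'\in Y$, and assume that $\limsup_j\vartheta(x_j)\le\vartheta(x)$. Then $y'\in\R^q\times\{z\}$.
\end{lemma}

\begin{proof}
By \eqref{balls} and \eqref{theta}, $\cV(y',s)=\lim_j\cV(x_j,sr_j)\le\vartheta(x)$ for all $s>0$. On the other hand, $\cV(y',s)$ is non-increasing in $s$ by (R2), and it tends to $\vartheta(x)$ as $s\to\infty$ by \eqref{cone}. So it is constant, and $Y$ is a cone with vertex $y'$ by (R3).

Assume that $y'\ne y$. Then $y$ lies on a ray issuing from $y'$; let $p$ be a point beyond $y$ on this ray. Since $\dist_Y(y',p)=\dist_Y(y',y)+\dist_Y(y,p)$, the points $y'$ and $p$ make an angle $\pi$ in the cone with vertex $y$. The rays from $y$ through these two points form a line. Thus $y'$ lies in the same slice as $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(iv)]
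Let $s>k$. Choose $\eps\in(0,1)$ so small that the integer $P=\lfloor(5/\eps)^k\rfloor$ satisfies $P\eps^s<1$. Call a set $\delta$-separated if its points are at mutual distances at least $\delta$. By comparing volumes, an $\eps/2$-separated subset of the closed unit ball of $\R^k$ has at most $P$ points.

\textbf{Step 1.} We claim that for each $x\in\cS^k$ there is an integer $\ell\ge1$ such that, for all $r\le1/\ell$, any $\eps r/2$-separated subset of
\[
\{x'\in X:\ \dist(x,x')\le r,\ \vartheta(x')\le\vartheta(x)+1/\ell\}
\]
has at most $P$ points. Otherwise, for every $\ell$ there is such a subset with $P+1$ points, at a scale $r_\ell\le1/\ell$. Along a subsequence, $(X,r_\ell^{-1}\dist,x)$ converges to a tangent cone $\R^q\times Z$, and $q\le k$ because $x\in\cS^k$. By Lemma \ref{lem:spine}, our subsets subconverge to an $\eps/2$-separated set of $P+1$ points in the closed unit ball of $\R^q\times\{z\}$. This is a contradiction.

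\textbf{Step 2.} Write $\cS^k$ as a countable union of sets $D$, each with the following property: for some $\ell$, the claim holds with this $\ell$ at every point of $D$, and both $\diam D$ and the oscillation of $\vartheta$ on $D$ are at most $1/\ell$. Let $A\subset D$ satisfy $\diam A\le r\le1/\ell$. By the claim at any point of $A$, a maximal $\eps r/2$-separated subset of $A$ has at most $P$ points. So $A$ is a union of at most $P$ subsets of diameter at most $\eps r$. By induction, $D$ is a union of at most $P^i$ sets of diameter at most $\eps^i$, for every $i$. Since $(P\eps^s)^i\to0$, we get $\cH^s(D)=0$. Hence $\cH^s(\cS^k)=0$.
\end{proof}

\section{Volume continuity}\label{sec:vol}

The two remaining assertions of Theorem \ref{thm:A} are consequences of the next result.

\begin{theorem}\label{thm:integer}
Let $(M^n_\beta,g_\beta,o_\beta)$ be closed manifolds with $\Kato_1(M_\beta,g_\beta)\to0$. Assume that $(M_\beta,\dist_{g_\beta},\nu_{g_\beta},o_\beta)$ converges in the pmGH sense to the Euclidean space $(\R^n,c\,\cL^n,0)$, where $c>0$. Then $c$ is an integer.
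\end{theorem}

\subsection{A constancy lemma}
We first prove the version of Allard's lemma \cite{Allard} that we need. The total variation of a signed measure $F$ is denoted by $\|F\|$.

\begin{lemma}\label{lem:Allard}
Let $\cN_\beta\colon\bB_1\to\Z$ be bounded in $L^1$ and converge to a constant $c$ in the sense of distributions. Assume that
\begin{equation}\label{PDE}
\partial_i\cN_\beta=F^\beta_i+\sum_{j=1}^n\partial_jE^\beta_{ij}\qquad\text{in }\bB_1,\quad i=1,\dots,n,
\end{equation}
for signed measures with $\sup_\beta\|F_i^\beta\|<\infty$ and $\|E^\beta_{ij}\|\to0$. Then $c\in\Z$.
\end{lemma}

\begin{proof}
Take $\eta\in C_c^\infty(\bB_1)$ equal to $1$ on $\bB_{1/2}$. On $\R^n$ we have
\[
\partial_i(\eta\cN_\beta)=\tilde F^\beta_i+\sum_j\partial_j(\eta E^\beta_{ij}),\qquad
\tilde F^\beta_i:=\eta F^\beta_i+\cN_\beta\,\partial_i\eta-\sum_j(\partial_j\eta)E^\beta_{ij}.
\]
The measures $\tilde F_i^\beta$ are supported in $\bB_1$ and have bounded total variation. Convolving with $\Gamma_i$ and summing over $i$ gives $\eta\cN_\beta=a_\beta+z_\beta$, where
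\[
a_\beta=\sum_i\Gamma_i*\tilde F^\beta_i,\qquad z_\beta=\sum_{i,j}\partial_j\Gamma_i*(\eta E^\beta_{ij}).
\]
The sequence $a_\beta$ is bounded in $L^1_{loc}$, and for $\tau\in\R^n$
\[
\|a_\beta(\cdot+\tau)-a_\beta\|_{L^1(\bB_R)}\le\sum_i\|\tilde F_i^\beta\|\,\|\Gamma_i(\cdot+\tau)-\Gamma_i\|_{L^1(\bB_{R+1})} .
\]
So it is precompact in $L^1_{loc}$, by the Riesz-Kolmogorov theorem. As $z_\beta\to0$ in the sense of distributions, it follows that $a_\beta\to c\eta$ in $L^1_{loc}$.

The function $z_\beta=\eta\cN_\beta-a_\beta$ is locally integrable, so it is the almost everywhere limit of its mollifications. Applying \eqref{CZ} to the mollifications of $\eta E^\beta_{ij}$ and using Fatou's lemma, we get
\[
\cL^n(\{|z_\beta|>\lambda\})\le\frac{C}{\lambda}\sum_{i,j}\|E^\beta_{ij}\|\longrightarrow0\qquad\text{for every }\lambda>0 .
\]
Thus the integer-valued functions $\cN_\beta$ converge to $c$ in measure on $\bB_{1/2}$, and $c\in\Z$.
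\end{proof}

\subsection{Proof of Theorem \ref{thm:integer}}

\begin{proof}
Apply Proposition \ref{prop:change} with $t=1$ and $\eps_\beta\to0$. The weighted manifolds $(M_\beta,\bar g_\beta,\mm_\beta,o_\beta)$ satisfy $\Ric_{2n}\ge-\bar g_\beta$, and they still converge to $(\R^n,c\,\cL^n,0)$. Let $\Phi_\beta\colon B_{R_\beta}(o_\beta)\to\bB_{R_\beta}$ be $\delta_\beta$-isometries that realize this convergence.

In this proof, distances and norms refer to $\bar g_\beta$. We take $\beta$ large and mostly omit it from the notation; constants $C$ do not depend on it. We write $B_r=B_r(o_\beta)$, and we let $\chi_r\colon M_\beta\to[0,1]$ be a $1$-Lipschitz function equal to $1$ on $B_r$ and to $0$ outside $B_{r+1}$. Note that $\mm(B_4)\le C$.

\textbf{Step 1.} [Distance functions] For a unit vector $\xi\in\R^n$, choose a point $p$ with $|\Phi_\beta(p)+\frac12R_\beta\xi|\le\delta_\beta$, and set $b_\xi=\dist(p,\cdot)-\frac12R_\beta$. In $\R^n$, the function $y\mapsto|y+R\xi|-R$ tends to $\langle\xi,y\rangle$ locally uniformly as $R\to\infty$. Therefore
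\begin{equation}\label{b}
|db_\xi|=1\ \text{ a.e.},\qquad\sup_{B_4}|b_\xi-\langle\xi,\Phi_\beta\rangle|\to0 .
\end{equation}
Let $\psi$ be a Lipschitz function that vanishes outside $B_3$. Since $\dist(p,o_\beta)\to\infty$, we may apply \eqref{Lap} to the two non-negative functions $\|\psi\|_\infty\chi_3\pm\psi$. This gives
\begin{equation}\label{key}
\Big|\int\langle d\psi,db_\xi\rangle\di\mm\Big|\le(1+2C(n))\,\mm(B_4)\,\|\psi\|_\infty\le C\|\psi\|_\infty .
\end{equation}
No further use of the curvature bound is made.

\textbf{Step 2.} [Almost orthonormality] Let $(e_i)$ be the standard basis of $\R^n$. Set $u_i=b_{e_i}$, $u=(u_1,\dots,u_n)$ and $G_{ij}=\langle du_i,du_j\rangle$. We claim that
\begin{equation}\label{Gram}
\int_{B_2}|G_{ij}-\delta_{ij}|\di\mm\to0 .
\end{equation}
We have $G_{ii}=1$ almost everywhere. For $i\neq j$, let $\xi=(e_i+e_j)/\sqrt2$ and $w=u_i+u_j-\sqrt2\,b_\xi$. Then $|dw|\le4$, and $\sup_{B_4}|w|\to0$ by \eqref{b}. Inequality \eqref{key} with $\psi=\chi_2w$, applied to each of the three terms of $w$, yields
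\[
\int\chi_2|dw|^2\di\mm=\int\langle d(\chi_2w),dw\rangle\di\mm-\int w\,\langle d\chi_2,dw\rangle\di\mm\le C\sup_{B_4}|w|\to0 .
\]
Since $2|G_{ij}|=\big||du_i+du_j|^2-|\sqrt2\,db_\xi|^2\big|\le4|dw|$, the claim follows.

\textbf{Step 3.} [The multiplicity] For $y\in\R^n$, let $\cN_\beta(y)$ be the number of points of $B_2\cap u^{-1}(y)$. The manifold has dimension $n$, so the area formula \cite[3.2.5]{Federer} for the Lipschitz map $u$ reads
\begin{equation}\label{area}
\cN_\beta\,\cL^n=u_\#(\rho\,\mathbf 1_{B_2}\mm),\qquad\text{where }\rho=\sqrt{\det G}\ \frac{\di\nu_{\bar g}}{\di\mm}=\sqrt{\det G}\ e^{(n-2)h}.
\end{equation}
As $|G_{ij}|\le1$ and $h\to0$ uniformly, \eqref{Gram} gives $\int_{B_2}|\rho-1|\di\mm\to0$. In particular, $\cN_\beta$ is bounded in $L^1$, and it is an integer almost everywhere.

Let $\zeta\in C_c^\infty(\bB_1)$. By \eqref{b}, $\sup_{B_4}|u-\Phi_\beta|\to0$. Hence
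\[
\int\zeta\,\cN_\beta\di\cL^n=\int_{B_2}\zeta\circ\Phi_\beta\di\mm+o(1)\longrightarrow c\int\zeta\di\cL^n ,
\]
that is, $\cN_\beta\to c$ in the sense of distributions on $\bB_1$. Moreover $|u|>1$ on $B_4\setminus B_{3/2}$, so $\mathbf 1_{B_2}\,\zeta\circ u$ is Lipschitz. By \eqref{key} and the Riesz representation theorem, the formula
\[
\int\zeta\di F^\beta_i=-\int_{B_2}\langle d(\zeta\circ u),du_i\rangle\di\mm=-\sum_j\int_{B_2}(\partial_j\zeta)(u)\,G_{ij}\di\mm
\]
defines a signed measure on $\bB_1$ with $\|F^\beta_i\|\le C$. Set
\[
E^\beta_{ij}=u_\#\big((\rho\,\delta_{ij}-G_{ij})\mathbf 1_{B_2}\mm\big).
\]
Then $\|E^\beta_{ij}\|\le\int_{B_2}|\rho\,\delta_{ij}-G_{ij}|\di\mm\to0$, and \eqref{area} gives
\[
-\int\partial_i\zeta\;\cN_\beta\di\cL^n=-\int_{B_2}(\partial_i\zeta)(u)\,\rho\di\mm=\int\zeta\di F^\beta_i-\sum_j\int\partial_j\zeta\di E^\beta_{ij}.
\]
This is \eqref{PDE}. By Lemma \ref{lem:Allard}, $c$ is an integer.
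\end{proof}

\subsection{Regular points and Hausdorff measure}
We return to the space $(X,\dist,\mu)$ of Section \ref{sec:cones}. By Theorem \ref{thm:A}(iv), $\cH^n(\cS^{n-1})=0$. The next proposition therefore proves Theorem \ref{thm:A}(iii).

\begin{prop}\label{prop:reg}
If $x\in X\setminus\cS^{n-1}$, then $\vartheta(x)=1$, and every tangent cone at $x$ is isomorphic to $(\R^n,\cL^n,0)$.
\end{prop}

\begin{proof}
Some tangent cone $\R^q\times Z$ at $x$ contains an isometric copy of $\R^n$. Any two points of this copy lie on a line, so the copy lies in one slice. Thus $q=n$ and $Z$ is a point. By \eqref{cone}, this tangent cone is $(\R^n,\vartheta(x)\cL^n,0)$. Remark \ref{rem:blowup} and Theorem \ref{thm:integer} show that $\vartheta(x)$ is an integer, and \eqref{theta} leaves only $\vartheta(x)=1$.

Now let $\R^q\times Z$ be any tangent cone at $x$. Since $\vartheta\le1=\vartheta(x)$ on $X$, Lemma \ref{lem:spine} applies to each of its points. So $Z$ is a point, and the measure is a multiple of $\cL^q$. By \eqref{cone}, $q=n$ and the measure is $\cL^n$.
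\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
The measure $\mu$ is an arbitrary subsequential limit of the volumes. In view of \eqref{balls}, it suffices to prove that $\mu=\cH^n$. By \eqref{theta}, $\mu(B_r(x))\le Cr^n$ for all $x$ and all $r\le r_0$. Hence $\mu$ has no atoms, and $\cS^{n-1}$ lies in a Borel set which is negligible for both measures. So we only have to consider Borel sets $D\subset X\setminus\cS^{n-1}$. For these, $\cH^n(D)\le\mu(D)$ by Proposition \ref{prop:reg} and \eqref{dens}.

For the converse, let $x\in D$ and let $A_j\ni x$ be closed sets with diameters $r_j>0$ tending to $0$. Along a subsequence, $(X,r_j^{-1}\dist,r_j^{-n}\mu,x)$ converges to $(\R^n,\cL^n,0)$, and $A_j$ converges to a compact set $A_\infty\subset\R^n$ of diameter $1$. Weak convergence of the measures and the isodiametric inequality give, along this subsequence,
\[
\limsup_j r_j^{-n}\mu(A_j)\le\cL^n(A_\infty)\le2^{-n}\omega_n .
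\]
Fix $\eps>0$. It follows that $D$ is the increasing union of the sets $D_\ell$ of points $x\in D$ such that
\[
\mu(A)\le(1+\eps)\,\omega_n(\diam A/2)^n\qquad\text{for all closed }A\ni x\text{ with }\diam A\le1/\ell .
\]
Summing over fine coverings of $D_\ell$ shows that its outer $\mu$-measure is at most $(1+\eps)\cH^n(D)$. This outer measure is continuous along increasing unions. Letting $\ell\to\infty$ and then $\eps\to0$, we obtain $\mu(D)\le\cH^n(D)$.
\end{proof}

\begin{rem}
In \cite{CMT1}, the symbol $\cH^n$ stands for the spherical Hausdorff measure. The two measures have the same null sets, so \eqref{dens} shows that $\mu=\cH^n=\cH^n_{\mathrm{sph}}$ on $X$. Theorem \ref{thm:A} thus holds with either convention.
\end{rem}

\end{document}
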